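\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{ann}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\tpar}{\tau_{\mathrm{par}}}
\newcommand{\tmat}{\tau_{\mathrm{mat}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Parameter test ideals without the Cohen--Macaulay hypothesis}
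\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when parameter test ideals of reduced equidimensional rings can be computed, assuming neither the Cohen--Macaulay property nor $F$-injectivity. Over a finite field $k$ the answer depends on the dimension of the non-$F$-rational locus. In dimension zero we give an algorithm. In dimension one the membership problem is equivalent to the existential theory of $k[\![t]\!]$. In dimension two it is undecidable, and this is so over every field of prime characteristic.

We also give a computable formula, valid in all these rings, for the test ideal of systems of parameters which consist of commuting matrices, and we show that parameter test ideals do not commute with localization.
\end{abstract}

\maketitle

\section{Introduction}

We begin by recalling some notions from tight closure theory. Let $S$ be a Noetherian ring of prime characteristic $p$, and let $S^\circ$ be the set of elements outside its minimal primes. An element $a$ lies in the \emph{tight closure} $J^*$ of an ideal $J$ if some $c\in S^\circ$ satisfies $ca^{p^e}\in J^{[p^e]}$ for all large $e$. The tight closure of a submodule is defined similarly, by means of the Frobenius functor \cite{HH}. When $S$ is local, its \emph{parameter test ideal} is
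\[
\tpar(S)=\bigcap_{\q}(\q:\q^*),
\]
where $\q$ runs over the ideals generated by systems of parameters. The elements of $\tpar(S)\cap S^\circ$ are the parameter test elements, and $S$ is \emph{$F$-rational} when $\tpar(S)=S$.

This intersection is infinite, so it is not clear that it can be computed. Katzman \cite{K1} found a formula and an algorithm for complete Cohen--Macaulay rings on which a certain Frobenius action is injective, and he removed the injectivity hypothesis in \cite{K2}. Katzman, Murru, V\'elez and Zhang \cite{KMVZ} extended the formula to the Cohen--Macaulay locus of a non-local ring. These results depend on the fact that in a Cohen--Macaulay ring $\tpar$ is the annihilator of a submodule of the top local cohomology module \cite{Sm2}.

Less is known about other rings. Theorems 6.8 and 6.9 of \cite{KMVZ} show that $\tpar$ localizes in generalized Cohen--Macaulay rings and in certain rings with isolated non-Cohen--Macaulay points, but the explicit formula of that paper applies only at Cohen--Macaulay points. Ma and Quy \cite{MQ} characterized the local rings in which $\tpar$ contains the maximal ideal.

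Our aim is to find out how far the Cohen--Macaulay hypothesis can be removed. One would like an algorithm for all rings, and we shall see that there is none. Let $S$ be a reduced equidimensional algebra of finite type over a field $k$, let $\m$ be a rational point, and let $\delta$ be the dimension of the non-$F$-rational locus. The main result, Theorem \ref{main}, includes the following.
\begin{itemize}
\item For $\delta\le 0$ there is an algorithm which computes $\tpar(S_\m)$ when $k$ is finite or $k=\overline{\mathbb F}_p$. There is none when $k=\mathbb F_p(t)$.
\item For $\delta\le 1$ and $k$ finite, deciding membership in $\tpar(S_\m)$ is equivalent to deciding the existential theory of $k[\![t]\!]$.
\item For $\delta\le 2$ membership is undecidable over every $k$, even for domains of one fixed dimension.
\end{itemize}
The existential theory of $k[\![t]\!]$ is decidable if one assumes resolution of singularities \cite{DS,ADF}. We do not settle its decidability here, and none of our theorems uses that assumption.

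Katzman's formula does extend to all reduced equidimensional rings if parameters are allowed to be commuting matrices. Theorem \ref{formula} shows that the resulting test ideal $\tmat$ is the annihilator, in the derived category, of an explicit complex $Q$. This ideal is computable, commutes with localization, satisfies $\tpar^{\,\dim S}\subseteq\tmat\subseteq\tpar$, and equals $\tpar$ in Cohen--Macaulay rings. In contrast, Theorem \ref{local} shows that $\tpar$ can fail to localize as soon as the non-Cohen--Macaulay locus is a curve.

Several ingredients come from earlier work. The complex $Q$ is dual to the tight closure truncation of Bhatt, Ma and Schwede \cite{BMS}, which is also central to \cite{MQ}. Proposition \ref{dual} is based on Smith's comparison of tight closure with local cohomology \cite[Proposition 3.3]{Sm1}, and on Roberts's use of dualizing complexes to annihilate homology \cite{R}. The use of elliptic curves to prove undecidability goes back to Denef \cite{De}. The socle argument in section \ref{Smember} is a simple case of the idea in \cite{DR}.

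\section{A truncated dualizing complex}\label{Scomplex}

\emph{In this section and the next, $(R,\m)$ is a regular local ring of characteristic $p$ and dimension $n$, either complete or $F$-finite, and $S=R/I$ is reduced and equidimensional of dimension $d\ge1$.} Complexes are indexed homologically, $D(R)$ is the derived category, and $(-)^\vee$ is Matlis duality.

Let $\Omega=\mathbf R\Hom_R(S,R)[n]$, so that $\HH_j(\Omega)^\vee=\HH^j_\m(S)$. Put $\omega=\HH_d(\Omega)$ and $H=\HH^d_\m(S)$. The \emph{parameter test submodule} $\tau(\omega)\subseteq\omega$ is defined by $(\omega/\tau(\omega))^\vee=0^*_H$.

This submodule is known to be computable. If $c_0$ is a completely stable test element, then $0^*_H$ is the largest Frobenius-stable submodule of $H$ killed by $c_0$. Present the natural map $\Ext^{n-d}_R(R/I,R)\to\Ext^{n-d}_R(R/I^{[p]},R)$ by a matrix $U:\Coker A\to\Coker A^{[p]}$, where $A$ has $\alpha$ rows. Then
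\begin{equation}\label{star}
\tau(\omega)=(\Image A+c_0R^\alpha)^{\star U}/\Image A .
\end{equation}
Here $V^{\star U}$ is the smallest submodule $V'\supseteq V$ with $UV'\subseteq V'^{[p]}$. This operation is effective and commutes with localization and completion. For these facts see \cite{K1} and \cite[section 4 and the proof of Theorem 6.3]{KMVZ}; this part of that proof does not use the Cohen--Macaulay property.

\begin{defi}
Let $Q$ be the cone of the composite $\tau(\omega)[d]\to\omega[d]\to\Omega$. Let $\tmat$ be the ideal of all $c\in R$ such that multiplication by $c$ on $Q$ is zero in $D(R)$. It contains $I$, and we also regard it as an ideal of $S$.
\end{defi}

To make this explicit, take a free resolution $F_\bullet$ of $S$ of length at most $n$ and put $\Omega_j=\Hom_R(F_{n-j},R)$. Let $\Theta\subseteq\Omega_d$ consist of the cycles whose classes lie in $\tau(\omega)$. Then $Q$ is the complex $\Omega_d/\Theta\to\Omega_{d-1}\to\dots\to\Omega_0$. Hence $c\in\tmat$ if and only if there are maps $h_j:\Omega_j\to\Omega_{j+1}$ for $0\le j<d$ such that, with $h_{-1}=0$,
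\begin{equation}\label{linear}
c=\partial h_j+h_{j-1}\partial\ \text{ on }\Omega_j\quad(j<d),\qquad (c-h_{d-1}\partial)\,\Omega_d\subseteq\Theta .
\end{equation}
This is a system of linear equations, so $\tmat$ is found by computing syzygies.

Formulas \eqref{star} and \eqref{linear} also make sense when $R$ is a polynomial ring over a perfect field. In that case $c_0$ can be taken from the Jacobian ideal \cite[Theorem 6.1]{KMVZ}. The resulting $\tmat$ and $Q$ localize to those of each $S_P$, up to a shift of $Q$.

\begin{prop}\label{dual}
Let $G$ be a complex of finite free $R$-modules in degrees $0,\dots,d$ such that $G\otimes S$ has homology of finite length. Put $M=\HH_0(G\otimes S)$. Then $0^*_M\cong\Hom_{D(R)}(G,Q)^\vee$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the \v Cech complex of $S$ on a system of parameters, in degrees $0,\dots,-d$. The map $G\otimes\Gamma\to G\otimes S$ is a quasi-isomorphism, so $\Gamma\to H[-d]$ induces a map
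\[
\theta_G:M\longrightarrow\HH_d(G\otimes H)\subseteq G_d\otimes H .
\]
Its kernel is filtered by subquotients of the modules $G_i\otimes\HH^i_\m(S)$ with $i<d$. Since $\dim\HH_i(\Omega)\le i$, each of these $\HH^i_\m(S)$ is killed by an element of $S^\circ$. So one element of $S^\circ$ kills $\ker\theta_G$ for all $G$.

Let $G^{(e)}$ be obtained from $G$ by raising the entries of its matrices to the power $p^e$. It satisfies the same hypothesis, because $G\otimes S$ is split exact on the punctured spectrum. Also $\theta_{G^{(e)}}(z^{p^e})=\theta_G(z)^{p^e}$. It follows that $z\in 0^*_M$ if and only if $\theta_G(z)\in G_d\otimes 0^*_H$.

Local duality gives a triangle $Q^\vee\to\Gamma\to(H/0^*_H)[-d]$. As $G_{d+1}=0$, we obtain an exact sequence
\[
0\to\HH_0(G\otimes Q^\vee)\to M\to G_d\otimes(H/0^*_H).
\]
Thus $0^*_M\cong\HH_0(G\otimes Q^\vee)\cong\Hom_{D(R)}(G,Q)^\vee$.
\end{proof}

\section{Matrix parameters}

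\begin{defi}
A \emph{parameter submodule} is a submodule of finite colength of the form $N=X_1S^l+\dots+X_dS^l\subseteq S^l$, where $X_1,\dots,X_d$ are commuting $l\times l$ matrices over $R$.
\end{defi}

For $l=1$ the proper parameter submodules are the parameter ideals. By Nakayama's lemma, at each non-maximal prime the $X_i$ generate the unit ideal of the $S$-algebra of matrices which they generate. So Proposition \ref{dual} applies to the Koszul complex $G=K(X_1,\dots,X_d;R^l)$ and gives
\begin{equation}\label{koszul}
N^*/N\cong\Hom_{D(R)}(G,Q)^\vee .
\end{equation}

\begin{lem}\label{model}
The complex $Q$ is represented by a complex $C_d\to\dots\to C_0$ of finitely generated $S$-modules, and there is a system of parameters $x_1,\dots,x_d$ of $S$ with $x_iC_j=0$ for $j<i$.
\end{lem}

\begin{proof}
Represent $\Omega$ by the residual complex, whose $j$th term is the sum of the injective hulls $E_S(S/P)$ with $\dim S/P=j$. Dividing its top term by $\tau(\omega)$ gives $Q$. Since the homology is finitely generated, we can choose a finitely generated quasi-isomorphic subcomplex $C$, working upwards from degree $0$. Then $\dim C_j\le j$. Now choose $x_d,x_{d-1},\dots,x_1$ in this order by prime avoidance.
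\end{proof}

We fix $C$, and lifts to $R$ of the $x_i$.

\begin{lem}\label{detect}
Let $F$ be a complex of finite free $R$-modules in degrees $0,\dots,d$, of total rank $l$. Let $\epsilon:F\to C$ be a chain map and let $c\in R$. If $cN^*\subseteq N$ for all parameter submodules $N\subseteq S^l$, then $c\epsilon$ is null-homotopic.
\end{lem}

\begin{proof}
Put $L=\bigoplus_jF_j$. Let $\nu_i$ be the endomorphism of $L$ which is the differential on $F_i$ and zero on the other summands. All products $\nu_i\nu_j$ vanish. Hence for each $s\ge 1$ the maps $X_i=x_i^s+\nu_i$ commute. They define a parameter submodule, because $X_i(x_i^s-\nu_i)=x_i^{2s}$.

Let $G=K(X_1,\dots,X_d;L)$, with signs chosen so that deleting the last exterior factor has sign $+$. Its differential is $\partial_\nu+\partial_x$, the sum of the Koszul differentials on the $\nu_i$ and on the $x_i^s$. For $J\subseteq\{1,\dots,d\}$ give $e_J\otimes F_j$ the multidegree $\mathbf 1_J-\mathbf 1_{\{1,\dots,j\}}\in\mathbb Z^d$. Then $\partial_\nu$ preserves multidegrees, and the part of multidegree zero,
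\[
\bigoplus_j e_{\{1,\dots,j\}}\otimes F_j ,
\]
is a copy of $F$. Let $\iota$ and $\pi$ be its inclusion and projection. Both commute with $\partial_\nu$.

For $v\in F_j$, the element $\pi\partial_x(e_J\otimes v)$ vanishes unless $J=\{1,\dots,j,i\}$ with $i>j$. In that case it is $\pm x_i^sv$, which $\epsilon$ kills. So $\epsilon\pi:G\to C$ is a chain map. By \eqref{koszul} and the hypothesis, $c\epsilon\pi=\partial h+h(\partial_\nu+\partial_x)$ for some $h$. Composing with $\iota$ gives
\[
c\epsilon=\partial(h\iota)+(h\iota)\partial+h\partial_x\iota .
\]
Thus $c\epsilon$ is null-homotopic modulo $\m^s\bigoplus_j\Hom(F_j,C_j)$ for every $s$. Krull's intersection theorem completes the proof.
\end{proof}

\begin{thm}\label{formula}
\begin{itemize}
\item[(a)] $\tpar(S)=\bigcap_{\x}\Ann_S\HH_d(\x;Q)$, where $\x$ runs over the sequences in $R$ which lift systems of parameters of $S$, and $\HH_d(\x;Q)=\HH_d(K(\x;R)\otimes Q)$.
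\item[(b)] An element $c$ lies in $\tmat$ if and only if $cN^*\subseteq N$ for all parameter submodules $N$.
\item[(c)] $\tmat\subseteq\tpar(S)\subseteq\bigcap_j\Ann_S\HH_j(Q)$ and $\tpar(S)^d\subseteq\tmat$. If $S$ is Cohen--Macaulay, then $\tpar(S)=\tmat=\Ann_S(\omega/\tau(\omega))$.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) follows from \eqref{koszul} and the self-duality of the Koszul complex. The ``only if'' part of (b) also follows from \eqref{koszul}.

For the converse, let $\epsilon:F\to C$ be a free resolution. By Lemma \ref{detect}, the restriction of $c\epsilon$ to $F_d\to\dots\to F_0$ is null-homotopic. Since $C_j=0$ for $j>d$, the homotopy extends by zero to $F$. So $c\in\tmat$.

The first inclusion in (c) follows from (b). For the second, apply Lemma \ref{detect} to the map $R[j]\to C$ given by a cycle of $C_j$; here $l=1$. Next, $\HH_0(Q)=0$ because $S$ has positive depth, and the truncation triangles of $Q$ show that $\prod_{j=1}^d\Ann\HH_j(Q)\subseteq\tmat$. Finally, if $S$ is Cohen--Macaulay then $Q=(\omega/\tau(\omega))[d]$.
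\end{proof}

In the Cohen--Macaulay case, part (c) together with \eqref{star} recovers the formula of \cite{K1}. In general it shows that $\tmat$ defines the non-$F$-rational locus.

\section{A membership problem}\label{Smember}

Let $k$ be a field of characteristic $p$. This section concerns a problem about polynomials, which the next section will turn into a problem about test ideals.

\begin{defi}
Let $A_e$ be the localization of $k[t_1,\dots,t_e]$ at the origin. An instance of the problem $\mathcal P_e$ consists of polynomials $f_1,\dots,f_r,g\in k[t_1,\dots,t_e][Y_1,\dots,Y_m]$. The instance is \emph{positive} if
\[
g(y)\in(f_1(y),\dots,f_r(y))A_e\quad\text{for all }y\in A_e^m ,
\]
and \emph{negative} otherwise.
\end{defi}

Taking $g=1$, we see that $\mathcal P_0$ contains Hilbert's tenth problem over $k$, that is, the problem of deciding whether a system of polynomial equations has a solution in $k$. By the \emph{existential theory of $k[\![t]\!]$} we mean the problem of deciding whether a system of polynomial equations and inequations over $k[t]$ has a solution in $k[\![t]\!]$.

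\begin{prop}\label{P1}
If $k$ is finite, the existential theory of $k[\![t]\!]$ reduces to $\mathcal P_1$.
\end{prop}

\begin{proof}
A system defines a locally closed subset $X$ of an affine space over $k(t)$. Without changing its $k(\!(t)\!)$-points, we can effectively replace $X$ by a finite union of sets
\[
\{f_1=\dots=f_r=0,\ \Delta\ne0\},
\]
where the coefficients lie in $k[t]$ and $\Delta$ is a multiple of an $r\times r$ minor of $(\partial f_i/\partial Y_j)$. This follows by Noetherian induction. A component of $X$ which is generically smooth over $k(t)$ has a dense open subset of this form. On any other component, $t=(a/b)^p$ in the function field, so all its $k(\!(t)\!)$-points satisfy $b=0$.

By Newton's lemma, such a set has a point with coordinates in $k[\![t]\!]$ if and only if $\Delta(y)^2\notin(f_1(y),\dots,f_r(y))$ for some $y\in k[\![t]\!]^m$. This condition is $t$-adically open, so it can be tested on $A_1^m$.
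\end{proof}

We now turn to $\mathcal P_2$, and write $A=A_2=k[s,t]_{(s,t)}$. Fix an elliptic curve $\EE$ over $\mathbb F_p$ whose Frobenius endomorphism $\pi$ has trace $1$ \cite[Theorem 4.1]{W}. It is ordinary, so its endomorphisms over $\bar k$ lie in the imaginary quadratic field $\mathbb Q(\pi)$. Let $P(x,s,t)$ be a Weierstrass cubic for $\EE$, monic in $x$, with origin $O=(0:0:1)$.

The ring $B=A[x]/(P)$ is free of rank $3$ over $A$ and is local, with maximal ideal $\n=(x,s,t)$. For an element or an ideal of $B$, let $\nu$ denote the order of its image in the discrete valuation ring $B/(x,s)$. For $\y\in B^3$, let $(\y)$ be the ideal generated by its entries.

\begin{lem}\label{rigid}
Suppose that $(\y)$ is $\n$-primary and that $P(\y)\in\n(\y)^3$. Let $N$ be maximal with $(\y)\subseteq\n^N$. Then the degree $N$ parts of the entries of $\y$ have no common zero on $\EE$. They define a morphism $\EE\to\EE$ of degree $N$, and $\nu((\y))=N$.
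\end{lem}

\begin{proof}
We may assume that $k$ is algebraically closed. The blow-up $X$ of $\n$ is regular, with exceptional curve $\EE$. We have $(\y)\mathcal O_X=\mathcal O_X(-N\EE)\,\mathcal I$, where $\mathcal I$ is supported on the finite set of common zeros.

Suppose that this set is not empty. Blow up, one after another, points where $\mathcal I$ is not invertible, until it becomes invertible. Then $\y$ defines a morphism to $\mathbb P^2$ which is non-constant on the last exceptional line. Since $P(\y)\in\n(\y)^3$, that line maps into $\EE$. This is impossible, as $\EE$ has genus one.

So there is no common zero. Since $P(\y)\in\n^{3N+1}$, the three forms define a morphism $\phi:\EE\to\EE$. It satisfies $\phi^*\mathcal O(1)=\mathcal O(N)$, so $\deg\phi=N$. One of the forms is nonzero at $O$, which gives $\nu((\y))=N$.
\end{proof}

\begin{thm}\label{P2}
There is a computable sequence of instances of $\mathcal P_2$ with coefficients in $\mathbb F_p[s,t]$, with fixed $m$ and $r$ and bounded degree in $Y$, such that for every $k$ the set of indices of positive instances is not computable.
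\end{thm}

\begin{proof}
Call a system \emph{admissible} if it consists of linear equations over $\mathbb Z$ and equations $n_j=n_i^2$, to be solved in even integers $n_i\ge2p$. Every Diophantine equation can be rewritten as an admissible system: write each integer unknown as $(n-n')/2$, and express products by $2nn'=(n+n')^2-n^2-n'^2$. There is a Diophantine equation with one parameter for which the set of solvable cases is not computable \cite{Da}. So solvability is undecidable for a computable sequence of admissible systems which differ only in one constant term.

\emph{Step 1: equations over $B$.} Given an admissible system, take an unknown $u_i$ for each $n_i$ and put $h_i=t^{2p}u_i^2$. Write each linear equation as $\alpha_0+\sum\alpha_in_i=\beta_0+\sum\beta_in_i$ with non-negative coefficients, and impose
\begin{equation}\label{e1}
t^{\alpha_0}\prod h_i^{\alpha_i}=t^{\beta_0}\prod h_i^{\beta_i}.
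\end{equation}
For each equation $n_j=n_i^2$ take three triples of unknowns $\y,\y',\y''$ and impose
\begin{gather}
P(\y)=P(\y')=P(\y'')=0,\label{e2}\\
\det\big((x,s,t),\y,\y'\big)=\det\big((x^p,s^p,t^p),\y,\y''\big)=0,\label{e3}\\
\y\equiv(0,0,h_j),\quad \y'\equiv(0,0,th_jh_i^2),\quad \y''\equiv(0,0,t^ph_jh_i)\pmod{(x,s)}.\label{e4}
\end{gather}
The congruences are written as equations by means of further unknowns. Call all these equations $\Sigma$. Let $\mathfrak c$ be the product of the following ideals:
\begin{itemize}
\item $\n^{p+1}$;
\item the cubes of the ideals generated by the triples;
\item the ideals $(x,s,h)$, where $h$ is any $h_i$ or any of the monomials in $t$ and the $h_i$ displayed in \eqref{e1} and \eqref{e4}.
\end{itemize}
It is generated by finitely many polynomials in the unknowns.

\emph{Step 2: if the admissible system is solvable, then $\Sigma$ has a solution for which $\mathfrak c$ is $\n$-primary.} Choose the $u_i$ so that $h_i=t^{n_i}$. Suppose that $n_j=n_i^2$ is one of the equations. The endomorphisms
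\[
n_i,\qquad -(n_i+1),\qquad -(n_i+\pi)
\]
have degrees $n_j$, $n_j+2n_i+1$ and $n_j+n_i+p$.

Let $\LL=\mathcal O_\EE(1)$, and for an endomorphism $\psi$ put $\eta(\psi)=\psi^*\LL\otimes \LL^{-\deg\psi}$. This bundle is symmetric of degree zero, so its square is trivial. The theorem of the cube gives $\eta(\psi+1)\otimes\eta(\psi-1)\cong\eta(\psi)^2$, and therefore $\eta(\psi+2)\cong\eta(\psi)$. Now $\eta(0)$, $\eta(1)$ and $\eta(\pi)$ are trivial, $\eta(-\psi)\cong\eta(\psi)$, and $n_i$ is even. So $\eta$ is trivial on our three endomorphisms.

Each of them is thus given by three forms, of degree equal to its own degree, with no common zero on $\EE$. Take these as $\y,\y',\y''$, scaled so that \eqref{e4} holds. Then \eqref{e2} is clear, and \eqref{e3} is the group law.

\emph{Step 3: if $\mathfrak c$ is $\n$-primary and $\Sigma$ holds modulo $\mathfrak c$, then the admissible system is solvable.} Put $n_i=\nu(h_i)$. These numbers are finite, even and at least $2p$. Since $\nu(\mathfrak c)$ exceeds the order of each displayed monomial, \eqref{e1} gives the linear equations.

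Consider an equation $n_j=n_i^2$. By \eqref{e2}, \eqref{e4} and Lemma \ref{rigid}, the triples define morphisms $\phi,\phi',\phi''$ which fix $O$, with
\[
\deg\phi=n_j,\qquad\deg\phi'=n_j+2n_i+1,\qquad\deg\phi''=n_j+n_i+p .
\]
The ideal $\mathfrak c$ lies in both $\n^{2}(\y)(\y')$ and $\n^{p+1}(\y)(\y'')$. Hence \eqref{e3} holds for the initial forms. So $1,\phi,\phi'$ take collinear values, and so do $\pi,\phi,\phi''$. In each case the three maps have different degrees, so their values at a general point are distinct. It follows that $\phi'=-(\phi+1)$ and $\phi''=-(\phi+\pi)$.

Comparing degrees gives $\tr\phi=2n_i$ and $\tr(\phi\bar\pi)=n_i$. Since $\tr\pi=1$, the element $\phi-n_i$ of $\mathbb Q(\pi)$ is orthogonal to $1$ and $\pi$ for the norm form. So $\phi=n_i$, and $n_j=n_i^2$.

\emph{Step 4: the instance of $\mathcal P_2$.} Add two unknowns $a,b$ with values in $A$. Add two equations expressing $a$ and $b$ as combinations of the generators of $\mathfrak c$, with unknown coefficients in $B$. Replace each unknown in $B$ by its three coordinates over $A$. Let the $f_i$ be the coordinates of all the equations, together with $sa$ and $tb$. Let $g=ab$.

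If the admissible system is solvable, use Step 2 and take $a=s^N$, $b=t^N$ with $N$ large. The values of the $f_i$ generate $(s^{N+1},t^{N+1})$, which does not contain $ab$. So the instance is negative.

Conversely, suppose that for some values of the unknowns $ab$ is not in the ideal generated by the $f_i$. We claim that $sa$ and $tb$ are coprime. If $t\mid a$ or $s\mid b$, then $ab\in(sa,tb)$. If $a=ha'$ and $b=hb'$ with $h\in(s,t)$, then $ha'b'\in(sa',tb')$, so again $ab\in(sa,tb)$. This proves the claim.

Hence $A/(sa,tb)$ is an Artinian complete intersection whose socle is generated by $ab$. Every ideal strictly containing $(sa,tb)$ contains $ab$, so all the $f_i$ lie in $(sa,tb)$. In particular $(a,b)B\subseteq\mathfrak c+\n(a,b)B$, and Nakayama's lemma gives $(a,b)B\subseteq\mathfrak c$. Thus $\mathfrak c$ is $\n$-primary and $\Sigma$ holds modulo $\mathfrak c$. By Step 3 the admissible system is solvable.

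Finally, changing a constant term of the admissible system changes only some exponents of $t$.
\end{proof}

\section{Subrings of a ring of constants}\label{Sring}

\emph{Throughout this section $A=k[t_1,\dots,t_e]$, $\p$ is a prime ideal of $A$, $q=p^2$, and $f_1,\dots,f_r,g\in A[Y_1,\dots,Y_m]$ have degree at most $\kappa$ in $Y$.} We construct a domain $S$ and an element $c\in S$ from these data.

Take a variable $W_\mu$ for each monomial $\mu$ in $Y$ of degree at most $\kappa$. Put $w_\mu=W_\mu^p$ and $A'=A[w_\mu]$; in particular $w_1$ belongs to the monomial $1$. For $h=\sum h_\mu\mu$ write $\tilde h=\sum h_\mu w_\mu$, and let $w=\tilde g$. List the linear forms
\[
w_{\mu Y_j}Z_0-w_\mu Z_j\quad(\deg\mu<\kappa,\ 1\le j\le m),\qquad w_1^2Z_0,\qquad \tilde f_iZ_0\quad(1\le i\le r)
\]
as $L_i=\sum_{j=0}^m b_{ij}Z_j$ for $1\le i\le l$, with $b_{ij}\in A'$. Let
\[
T=A[W_\mu,\ Z_0,\dots,Z_m,\ E_1,\dots,E_l,\ U,\ V].
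\]
By a \emph{variable} we shall mean one of those adjoined here to $A$. Let $J$ be the ideal generated by the $q$th powers of the variables. Define an $A$-linear derivation of $T$ by
\[
DW_\mu=W_\mu^q,\quad DZ_j=Z_j^q+\sum_ib_{ij}E_i^p,\quad DE_i=E_i^q,\quad DU=V^q,\quad DV=U^p .
\]
Since $D^2$ kills the variables, the derivation $D^p$ is zero. Write $T^D=\ker D$.

Let $\Lambda=A'/(w_\mu^p)_\mu$, and let $\mathfrak P$ be its prime ideal $\p+(w_\mu)_\mu$. The ring $T$ is free over $A'$ on the monomials in which each $W_\mu$ has exponent less than $p$. For such a monomial $M$, let $[M]\varphi\in\Lambda$ be the image of the coefficient of $M$ in $\varphi$. Put
\[
\bar\varphi=[1]\varphi,\qquad\lambda=[Z_0],\qquad\ell=[V^qU^{q-p}Z_0],\qquad\rho(\varphi)=-V^qD^{p-1}(V^{p-1}\varphi).
\]
These maps have the following properties.
\begin{itemize}
\item[(i)] $\ell(J^2)=0$. For $x\in A'+J$ we have $[M](x\varphi)=\bar x\,[M]\varphi$ if $M\notin J$, and $\ell(x\varphi)=\bar x\,\ell(\varphi)$ if $\varphi\in J$.
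\item[(ii)] $[E_i^p](D\varphi)=\sum_jb_{ij}\,[Z_j]\varphi$.
\item[(iii)] $\rho$ is $T^D$-linear, $\rho(T)\subseteq T^D\cap J$, and $\ell\circ\rho=\lambda$.
\end{itemize}
The first two follow by inspecting monomials. The last equality holds because the Leibniz rule and Wilson's theorem give $\rho(\varphi)\equiv V^qU^{q-p}\varphi$ modulo $V^{q+1}$.

\begin{defi}
Let $S=\{\varphi\in T^D\cap(A'+J)\mid\ell(\varphi)\in w\mathfrak P\}$ and $c=w\rho(1)$.
\end{defi}

We have $S=A'+(S\cap J)$, and $S\cap J$ is an $A'$-module containing $T^D\cap J^2$. So $S$ is a ring, and $\varphi\mapsto\bar\varphi$ is a surjective homomorphism $S\to\Lambda$ with kernel $S\cap J$. By (i) and (iii),
\begin{equation}\label{facts}
\lambda(S)=0,\qquad(S\cap J)\,\rho(T)\subseteq S,\qquad w\rho(\varphi)\in S\ \text{ whenever }\lambda(\varphi)\in\mathfrak P .
\end{equation}
In particular $c\in S$.

The ring $S$ contains the polynomial ring $S_0$ generated over $A$ by the $q$th powers of the variables. It is cut out of the finite free $S_0$-module $T$ by $S_0$-linear conditions. Hence $S$ is a finitely generated domain, and a presentation of it can be computed with Gr\"obner bases. The construction commutes with localization of $A$, and with extension of $k$ when $\p$ remains prime.

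For a prime $\mathfrak r$ of $A$, write $S_{(\mathfrak r)}$ for the localization of $S$ at the preimage of $\mathfrak r$ under $S\to\Lambda\to A$, where the second map kills the $w_\mu$. The corresponding localization of $T$ is a regular local ring, finite and purely inseparable over $S_{(\mathfrak r)}$. So the tight closure of any ideal of $S_{(\mathfrak r)}$ is the contraction of its extension to that ring.

\begin{lem}\label{regular}
The ring $S$ is regular outside the closed set $V(S\cap J)\cong\Spec A$.
\end{lem}

\begin{proof}
If $\sigma$ is the $q$th power of a variable, then $\sigma^2T^D\subseteq S$. So $S$ and $T^D$ agree outside this closed set. As $X$ runs over the variables, the elements $DX\in T^D$ generate an ideal of $T$ with the same radical as $J$. Where $DX$ is invertible, $\xi=X/DX$ satisfies $D\xi=1$. Since $D^p=0$, the ring $T$ is there free over $T^D$ on $1,\xi,\dots,\xi^{p-1}$ \cite[Theorem 27.3]{M}. Regularity descends along this faithfully flat map.
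\end{proof}

\begin{prop}\label{gadget}
\begin{itemize}
\item[(a)] If $g(y)\in(f_1(y),\dots,f_r(y))A_\p$ for all $y\in A_\p^m$, then $c\in\tpar(S_{(\p)})$.
\item[(b)] Let $\mathfrak r\supseteq\p$ be a prime of $A$, let $y\in A_{\mathfrak r}^m$, and let $\q$ be a parameter ideal of $A_{\mathfrak r}$ containing all $f_i(y)$. Let $h\in S$ have image $h_0$ in $A$. If $hc\in\tpar(S_{(\mathfrak r)})$, then $h_0\,g(y)\in\q+g(y)\,\p A_{\mathfrak r}$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Replace $A$ by $A_\p$, so that $\Lambda$ is local with maximal ideal $\mathfrak P$. The maps $D$, $\rho$ and $[M]$ for $M\notin J$ are $S$-linear. We may therefore replace $S$ by $S_{(\p)}$, and $T$ by the corresponding localization, without losing (ii) or \eqref{facts}.

Let $\x=x_1,\dots,x_d$ be a system of parameters of $S$ and let $z\in(\x S)^*$. Write $z=\sum x_i\varphi_i$ with $\varphi_i\in T$. Then
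\[
cz=w\rho(z)=\sum x_i\,w\rho(\varphi_i).
\]
If every $\lambda(\varphi_i)$ lies in $\mathfrak P$, then $cz\in\x S$ by \eqref{facts}. Otherwise, after an invertible linear change of the $x_i$ over $S$, we may assume that $\lambda(\varphi_d)=1$ and $\lambda(\varphi_i)=0$ for $i<d$. It remains to show that $x_d\,w\rho(\varphi_d)\in\x S$.

First, $\bar x_d=\lambda(z)=0$, so $x_d\in S\cap J$. Next, $\sum x_iD\varphi_i=Dz=0$. As $\x$ is a regular sequence in $T$, this gives $D\varphi_d\in(x_1,\dots,x_{d-1})T$. Put $y_j=[Z_j]\varphi_d\in\Lambda$. By (ii), all $L_i(1,y)$ lie in the ideal $\mathfrak a=(\bar x_1,\dots,\bar x_{d-1})$ of $\Lambda$.

In $\Lambda/\mathfrak a$ we therefore have $w_\mu=\mu(y)w_1$, $w_1^2=0$ and $\tilde f_i=0$. In particular $w_\mu w_1=0$ for all $\mu$. So $w_\mu=\mu(y^0)w_1$, where $y^0\in A^m$ is the constant term of $y$. The hypothesis, applied to $y^0$, shows that $w=g(y^0)w_1$ is a combination of the elements $f_i(y^0)w_1=\tilde f_i=0$. Hence $w\in\mathfrak a$.

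We can now write $w=\sum_{i<d}a_ix_i+v$ with $a_i\in S$ and $v\in S\cap J$. Then
\[
x_d\,w\rho(\varphi_d)=\sum_{i<d}x_i\cdot a_ix_d\rho(\varphi_d)+x_d\cdot v\rho(\varphi_d),
\]
and this lies in $\x S$ by \eqref{facts}.

(b) Replace $A$ by $A_{\mathfrak r}$. Let $\mathfrak a\subseteq A'$ be generated by $\q$, by $w_1^2$, and by the elements $w_\mu-\mu(y)w_1$ with $\mu\ne1$. Then $A'/\mathfrak a=(A/\q)[w_1]/(w_1^2)$, and $\mathfrak a$ contains all $L_i(1,y)$ and all $w_\mu^p$. These generators of $\mathfrak a$, followed by the $Z_j^q$, the $E_i^q$, $V^{2q}$ and finally $x_d=U^{2q}$, form a system of parameters $\x$ of $S_{(\mathfrak r)}$.

Put $y_0=1$ and $\varphi=\sum_{j=0}^m y_jZ_j$. Then
\[
D\varphi=\sum_jy_jZ_j^q+\sum_iL_i(1,y)E_i^p=\sum_{i<d}x_i\epsilon_i
\]
for some $\epsilon_i\in T$. Consider
\[
z=U^{2q}\varphi-U^{2q-p}V\,D\varphi\in\x T .
\]
Since $D^2\varphi=0$ we have $Dz=0$. Also $z\in U^qT$, so $z\in J$ and $\ell(z)=0$. Hence $z\in S$, and $z$ lies in the tight closure of $\x S_{(\mathfrak r)}$. Moreover
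\[
cz=x_d\,w\rho(\varphi)-\sum_{i<d}x_i\,w\rho(U^{2q-p}V\epsilon_i),
\]
and the sum on the right lies in $\x S$ by \eqref{facts}.

By hypothesis, then, $x_d\,hw\rho(\varphi)\in\x S_{(\mathfrak r)}$. Since $\x$ is a regular sequence in the localization of $T$, we can cancel $x_d$. After clearing denominators we obtain
\[
h'hw\rho(\varphi)\in S+(x_1,\dots,x_{d-1})T
\]
for some $h'\in S$ whose image in $A$ is a unit. Now apply $\ell$. We have $\ell(\rho(\varphi))=1$, $\ell(S)\subseteq w\mathfrak P$, and $\ell(x_iT)\subseteq\mathfrak a\Lambda$ for $i<d$. So $\bar h'\bar h\,w\in\mathfrak a\Lambda+w\mathfrak P$. In $\Lambda/\mathfrak a\Lambda$ we have $w=g(y)w_1$, and the coefficient of $w_1$ gives the assertion.
\end{proof}

\section{The computation of parameter test ideals}

In this section $R$ is a polynomial ring over $k$, the quotient $S=R/I$ is reduced and equidimensional of dimension $d\ge 1$, and $\m\supseteq I$ is the ideal of the origin. Let $\delta$ be the dimension of the non-$F$-rational locus of $S$.

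\begin{lem}\label{finite}
Let $k$ be a computable perfect field. One can compute an integer $N$ and a bounded complex $C$ of finitely generated modules over $\bar R=R/\tmat^N$ which represents $Q$ in $D(R)$. An element $c$ lies in $\tpar(S_\m)$ if and only if it kills $\HH_d(\x;C_\m)$ for every $d$-tuple $\x$ which generates an ideal of finite colength in $\bar R_\m$. The same holds with $\bar R_\m$ and $C_\m$ replaced by their completions.
\end{lem}

\begin{proof}
Put $\mathfrak b=\tmat\subseteq R$. Let $F$ be a finite free complex representing $Q$, with modules of cycles $Z_j$. Since $\mathfrak b$ kills the homology of $F$, the Artin--Rees lemma allows us to choose integers $n_j\ge1$, in descending order of $j$, such that
\[
\mathfrak b^{n_j}F_j\cap Z_j\subseteq\partial(\mathfrak b^{n_{j+1}}F_{j+1}).
\]
They can be found by trial. The subcomplex with terms $\mathfrak b^{n_j}F_j+\partial(\mathfrak b^{n_{j+1}}F_{j+1})$ is exact. Let $C$ be the quotient by it, and let $N=\max n_j$.

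Now work locally at $\m$. We may assume that $\mathfrak b$ and $\x$ lie in $\m$, since otherwise the homology vanishes. As $I\subseteq\mathfrak b$, every lift to $R$ of a system of parameters of $S$ gives a tuple of the stated kind. Conversely, lift such a tuple to $R$. By prime avoidance, modify each $x_i$ in turn by an element of $\mathfrak b^N$, so that it avoids those minimal primes of $I+(x_1,\dots,x_{i-1})$ which do not contain $\mathfrak b$. The result is a system of parameters of $S_\m$, and $\HH_d(\x;C_\m)$ is unchanged. So Theorem \ref{formula}(a) gives the second assertion.

The same argument applies to the completion. Its parameter ideals are extended from $S_\m$, so Theorem \ref{formula}(a) also shows that its parameter test ideal contracts to $\tpar(S_\m)$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
\begin{itemize}
\item[(a)] Let $k$ be a computable perfect field. There is an algorithm which computes $\tpar(S_\m)$ for all $S$ with $\delta\le0$ if and only if Hilbert's tenth problem over $k$ is solvable. In particular there is one when $k$ is finite or $k=\overline{\mathbb F}_p$. The ``only if'' part holds for imperfect $k$ as well, so there is no such algorithm over $\mathbb F_p(t)$.
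\item[(b)] Let $k$ be finite. The problem of deciding whether $c\in\tpar(S_\m)$, for all $S$ with $\delta\le1$ and all $c\in S$, is Turing equivalent to the existential theory of $k[\![t]\!]$.
\item[(c)] There are an integer $d$ and a computable sequence of $\mathbb F_p$-algebras $S_i$, with rational points $\m_i$ and elements $c_i$, with the following properties for every field $k$ of characteristic $p$. Each $S_i\otimes k$ is a domain of dimension $d$ whose singular locus has dimension at most two, and the set
\[
\{\,i\mid c_i\in\tpar\big((S_i\otimes k)_{\m_i}\big)\}
\]
is not computable.
\end{itemize}
\end{thm}

\begin{proof}
We first prove the negative statements. Take an instance of $\mathcal P_e$ with $e\le2$, and construct $S$ and $c$ as in section \ref{Sring} with $\p=(t_1,\dots,t_e)$. By Lemma \ref{regular} the singular locus of $S$ has dimension at most $e$. If the instance is positive, then $c\in\tpar(S_{(\p)})$ by Proposition \ref{gadget}(a).

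If the instance is negative, then for some $y$ there is an irreducible ideal $\q$ of finite colength in $A_e$ which contains all $f_i(y)$ but not $g(y)$. Gorenstein ideals of height at most two in a regular local ring are complete intersections, so $\q$ is a parameter ideal. Proposition \ref{gadget}(b), with $h=1$ and $\mathfrak r=\p$, shows that $c\notin\tpar(S_{(\p)})$.

Thus $\mathcal P_e$ reduces to the membership problem for domains with $\delta\le e$. For $e=0$ this gives the ``only if'' part of (a), and Hilbert's tenth problem over $\mathbb F_p(t)$ is unsolvable by \cite{P,V}. For $e=1$, Proposition \ref{P1} gives one reduction in (b). For $e=2$, Theorem \ref{P2} gives (c), because $\dim S$ depends only on $e$, $m$, $r$ and $\kappa$.

We now construct the algorithm in (a). If $\delta\le0$, then $\bar R_\m$ and $C_\m$ are finite-dimensional over $k$, and Lemma \ref{finite} gives
\begin{equation}\label{answer}
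\tpar(S_\m)=\bigcap_{\x\in(\m\bar R_\m)^d}\Ann\HH_d(\x;C_\m).
\end{equation}
If $k$ is finite, this is a finite intersection. In general, for fixed $c$ the condition $c\HH_d(\x;C_\m)\ne0$ is a condition on the ranks of matrices whose entries are polynomials in the coordinates of $\x$. So by hypothesis we can decide whether some $\x$ satisfies it, and if one does we can find it by enumeration.

Start with the vector space $\bar R_\m$. If some element of a basis of the current space fails to kill some $\HH_d(\x;C_\m)$, intersect the space with the annihilator of that module. The dimension drops at each step, so the process stops, and it stops at the image of $\tpar(S_\m)$.

It remains to prove the other reduction in (b). Suppose that $\delta\le1$. Choose $t\in\m$ such that $\bar R$ is finite over $k[t]$. Put $\mathcal O=k[\![t]\!]$ and $R'=\bar R\otimes_{k[t]}\mathcal O$. The completion of $\bar R_\m$ is a direct factor of $R'$. By Lemma \ref{finite}, $c\notin\tpar(S_\m)$ if and only if there is $\x\in(R')^d$ such that
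\begin{enumerate}
\item $\x R'$ contains a nonzero element of $\mathcal O$;
\item $\m^n\subseteq(t,\x)R'$, where $n=\dim_k\bar R/t\bar R$;
\item $K(\x;C\otimes_{k[t]}\mathcal O)$ has a cycle $z$ of degree $d$ such that $cz$ is not a boundary.
\end{enumerate}
Here the first two conditions say that $R'/\x R'$ has finite length and is supported only at $\m$.

Using presentations over $k[t]$, all of this is expressed by equations and inequations in $\mathcal O$, apart from one condition of the form $v\notin M$. Here $M\subseteq\mathcal O^s$ is spanned by the columns of a matrix which depends polynomially on the unknowns. By the Smith normal form, $v\notin M$ if and only if there is a linear form $\phi$ on $\mathcal O^s$ with $\phi(v)\ne0$ and $\phi(M)\subseteq t\phi(v)\mathcal O$. This condition is existential too.
\end{proof}

Over a finite field, when $\delta\le 0$, the algorithm is as follows.
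\begin{enumerate}
\item Compute $\tau(\omega)$ by \eqref{star}, and form the complex $Q$.
\item Solve \eqref{linear} to obtain $\tmat$.
\item Compute $\bar R$ and $C$ as in Lemma \ref{finite}.
\item Form the finite intersection \eqref{answer}.
\end{enumerate}
For arbitrary $\delta$, the first two steps compute the test ideal for parameter submodules. By Theorem \ref{formula}(c), this ideal agrees with $\tpar$ at every Cohen--Macaulay point.

\section{Applications and examples}

Following \cite{KMVZ}, call $\tau\subseteq S$ a \emph{global parameter test ideal} if $\tau S_P=\tpar(S_P)$ for all primes $P$. The first part of the next theorem slightly extends the existence results of that paper for affine algebras. The second shows that no further extension in terms of the dimension of the non-Cohen--Macaulay locus is possible.

\begin{thm}\label{local}
\begin{itemize}
\item[(a)] A reduced equidimensional algebra of finite type over a perfect field has a global parameter test ideal if its non-Cohen--Macaulay locus is finite.
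\item[(b)] Over every field of characteristic $p$ there is a finitely generated domain $S$ of dimension $12$, regular outside a curve, with primes $P\subset\mathfrak M$ such that
\[
\tpar(S_{\mathfrak M})S_P\ne\tpar(S_P).
\]
In particular $S$ has no global parameter test ideal.
\end{itemize}
\end{thm}

\begin{proof}
(a) The module $M=\Ann\HH_d(Q)/\tmat$ is supported on the non-Cohen--Macaulay locus. So it has finite length, and is the direct sum of its localizations at finitely many maximal ideals $\m_i$. By Theorem \ref{formula}(c), $\tpar(S_{\m_i})/\tmat S_{\m_i}$ is a submodule of $M_{\m_i}$. Let $\tau/\tmat$ be the direct sum of these submodules. Then $\tau$ has the required localization at each $\m_i$, and at all other primes it agrees with $\tmat$.

(b) Apply section \ref{Sring} with $A=k[t]$, $\p=0$, $f_1=Y^2$, $g=Y$ and $\kappa=2$. There are eleven variables, so $\dim S=12$. Let $P$ and $\mathfrak M$ be the preimages in $S$ of the primes $0$ and $(t)$. Since $y\in(y^2)$ for every $y$ in the field $k(t)$, Proposition \ref{gadget}(a) gives $c\in\tpar(S_P)$.

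Suppose that $h\in S$ and $hc\in\tpar(S_{\mathfrak M})$. Apply Proposition \ref{gadget}(b) with $y=t^N$ and $\q=(t^{2N})$. It shows that $t^N$ divides $h_0$ for every $N$. So $h_0=0$, that is, $h\in P$. Hence $c\notin\tpar(S_{\mathfrak M})S_P$.
\end{proof}

The ring in (b) is $S'[t]$, where $S'$ is built from the same polynomials with $A=k$. The element $c$ is a parameter test element of $S'_{(0)}$, but not of $S_{\mathfrak M}$. So parameter test elements need not survive the adjunction of a variable.

They need not survive a finite separable extension of the ground field either. Take $A=k$ and $g=1$, and let $f_1$ be a separable polynomial in one variable with no root in $k$. By Proposition \ref{gadget}, $c$ is a parameter test element of $S_{(0)}$, and it ceases to be one when a root of $f_1$ is adjoined to $k$. When $k$ is perfect, \eqref{star} and \eqref{linear} show that $\tmat$ commutes with this extension. So $\tmat\ne\tpar$ for this isolated singularity.

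The rings constructed in section \ref{Sring} are not normal, and we have made no attempt to minimize their dimension. We do not know whether the negative parts of Theorems \ref{main} and \ref{local} hold for normal domains.

\end{document}
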